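\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}

\newcommand{\VD}{\mathcal{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Faster Dynamic Geodesic Nearest Neighbor Searching\\ without Shallow Cuttings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show how to maintain $n$ point sites in a fixed simple polygon with $m$
vertices so that the geodesically nearest site to a query point can be found in
$O(\log n\log(n+m))$ worst-case time. The amortized expected cost is
$O(\log^2 n+\log n\log^2 m)$ for an insertion and $O(\log^3 n+\log^2 n\log^2 m)$
for a deletion, and the structure has size $O(n\log m+m)$. This improves all
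four bounds of Agarwal, Arge, and Staals. If the polygon is a triangle, so that
distances are Euclidean, we obtain $O(\log^3 n)$ expected deletion time, where
the best previous bound was $O(\log^4 n)$. Our main tool is a random process
that peels a sample of the sites. It gives \emph{every} site a small expected
Voronoi degree, and yet it leaves an independent sample of almost all the sites.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Any two points $a$ and $b$ of a simple polygon $P$ are joined by a unique
shortest path within $P$, their \emph{geodesic} $\Pi(a,b)$. Its length
$\pi(a,b)$ is their \emph{geodesic distance}. In dynamic geodesic nearest
neighbor searching, $P$ is fixed, a set $S$ of \emph{sites} in $P$ changes by
insertions and deletions, and a query asks for the site $s\in S$ that minimizes
$\pi(s,q)$ for a given point $q\in P$. We write $m$ for the number of vertices
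of $P$ and $n$ for the current number of sites.

\subparagraph{Related work.}
For a fixed set of sites one can use point location in the geodesic Voronoi
diagram~\cite{Aronov}, which can be built in $O(m+n\log n)$ time~\cite{Oh}.
A dynamic structure cannot afford $\Omega(m)$ time for each diagram that it
builds, and therefore represents its diagrams implicitly. Oh and
Ahn~\cite{OhAhn} and Arge and Staals~\cite{ArgeStaals} introduced such
representations. The fastest construction is the recent one of Brewer and
Wang~\cite{BW}. With the logarithmic method~\cite{BS} it yields an
insertion-only structure with $O(\log n\log(n+m))$ query time and
$O(\log^2 n+\log n\log^2 m)$ amortized insertion time. Their fully dynamic
structure has faster insertions, but its bounds for queries and deletions exceed
$\sqrt n$.

In the Euclidean plane, Chan~\cite{Chan10} showed that all three operations can
be done in polylogarithmic time. After refinements by Kaplan et
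al.~\cite{KMRSS} and by Chan~\cite{Chan20}, the bounds are $O(\log^2 n)$ for a
query, $O(\log^2 n)$ for an insertion, and $O(\log^4 n)$ for a deletion. They
are deterministic, and amortized for the updates. The same bounds, with expected
update times, hold for more general distance functions of constant
complexity~\cite{KMRSS,Liu}. Wang~\cite{Wang} announced faster deletions at the
price of slower queries, but has since reported an error that invalidates that
result.

Agarwal, Arge, and Staals~\cite{AAS} carried Chan's method over to simple
polygons by means of implicit shallow cuttings. They obtain size
$O(n\log^3 n\log m+m)$ and query time $O(\log^2 n\log^2 m)$, with amortized
expected times $O(\log^5 n\log m+\log^4 n\log^3 m)$ per insertion and
$O(\log^7 n\log m+\log^6 n\log^3 m)$ per deletion. De Berg and
Staals~\cite{dBS} extended this to $k$ nearest neighbors. To our knowledge the
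bounds of~\cite{AAS} are still the best polylogarithmic ones; see also the
account in~\cite{BW}.

\subparagraph{Our results.}
We give a fully dynamic structure of size $O(n\log m+m)$. Its query time and its
expected insertion time match the insertion-only bounds of Brewer and Wang, and
a deletion costs only a factor $O(\log n)$ more than an insertion. For
$m=\Theta(n)$, the times for queries, insertions, and deletions drop from
$O(\log^4 n)$, $O(\log^7 n)$, and $O(\log^9 n)$ to $O(\log^2 n)$,
$O(\log^3 n)$, and $O(\log^4 n)$.

We use the static structure of Brewer and Wang as a black box. Our contribution
is a new way to make such a structure dynamic. It gives an improvement already
for the Euclidean distance, where it saves a factor $\log n$ in the deletion
time, at the cost of randomization.

\section{An overview of the approach}
\label{sec:overview}

We work on a real RAM with constant-time random choices. The sites lie in the
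interior of $P$ and are in general position: no vertex of $P$ is equidistant
from two sites, no point of $\partial P$ from three, and no point of $P$ from
four, and no three of the sites and vertices are collinear. Query points are
arbitrary. After $O(m)$ preprocessing, $O(\log m)$ time suffices to find the
length and the last segment of a geodesic~\cite{GH,Hershberger}, or the first
point of $\partial P$ on a ray~\cite{HS}. We write $Q+x$ for $Q\cup\{x\}$, we
read $\log x$ as $\max\{1,\log_2 x\}$, and we put
\[
  \beta(n)=\log n+\log^2 m .
\]

\subparagraph{Chan's framework.}
We keep the outer shape of Chan's structure~\cite{Chan10,Chan20}. A substructure
is responsible for a constant fraction of the sites on which it was built, and
the other sites are passed on to further substructures. When deletions make a
substructure unreliable for some of its sites, these sites are reinserted. In
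Chan's structure, and in~\cite{AAS}, a substructure is a hierarchy of
$O(\log n)$ shallow cuttings, and a deletion is charged for reinsertions at
every level of the hierarchy. We replace the hierarchy by a substructure in
which a deletion causes only $O(1)$ expected reinsertions.

\subparagraph{The general approach.}
Take a sample $Q$ of the sites. The Voronoi neighbors that a site $x\notin Q$
would have in $Q+x$ are its \emph{guards}. As long as they are all present, $x$
can be the answer only for queries in its cell with respect to $Q+x$, and this
lets us find $x$ with a constant number of static queries. When one of its
guards is deleted, we reinsert $x$.

The difficulty is that one site may guard many others. Think of a small room
with many long spikes, each with a site at its tip. In every subset, the site
closest to the room is a neighbor of all the others. Uniform sampling does not
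help, as the closest site overall takes this role whenever it is sampled. We
therefore \emph{peel} the sample: we repeatedly remove a random site together
with its neighbors, and we stop at a random time. A site is removed at a rate
proportional to its degree, and it can be removed only once. Hence its expected
degree at the stopping time is small. This leads to our main result.

\begin{theorem}
\label{thm:main}
A simple polygon $P$ with $m$ vertices can be preprocessed in $O(m)$ time so
that an initially empty set of sites in $P$ can be maintained with the following
bounds, where $n$ is the current number of sites. The structure has size
$O(n\log m+m)$ and answers geodesic nearest neighbor queries in
$O(\log n\log(n+m))$ worst-case time. The amortized expected time is
$O(\log^2 n+\log n\log^2 m)$ per insertion and $O(\log^3 n+\log^2 n\log^2 m)$
per deletion.
\end{theorem}

Answers are always correct, and the expectation is over the random choices of
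the structure only. We analyze a sequence of operations that is fixed in
advance. Each answer depends only on $S$ and $q$, so the bounds also hold if
operations are chosen on the basis of earlier answers.

Section~\ref{sec:voronoi} collects the geometry that we need. We analyze peeling
in Section~\ref{sec:peeling} and use it to choose guards in
Section~\ref{sec:covers}. Section~\ref{sec:dynamic} describes the dynamic
structure. Peeling is itself a dynamic nearest neighbor problem, but on far
fewer sites, and in Section~\ref{sec:computing} we solve it by using our
structure recursively. Section~\ref{sec:together} completes the proof.

\section{Implicit Voronoi diagrams and conflicts}
\label{sec:voronoi}

The \emph{bisector} $b_{st}$ consists of the points of $P$ that are equidistant
from the sites $s$ and $t$.

\begin{lemma}[Aronov~\cite{Aronov}; Aronov, Fortune, and Wilfong~\cite{AFW}]
\label{lem:bisector}
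The bisector $b_{st}$ is a smooth simple curve that meets $\partial P$ exactly
in its two endpoints. It separates the points closer to $s$ from those closer to
$t$. At most one point of $P$ is equidistant from three given sites.
\end{lemma}

At an interior point $w$ of $b_{st}$, the paths $\Pi(s,w)$ and $\Pi(t,w)$ arrive
from different directions. Otherwise the start of the shorter of their last
segments would lie on both paths and be equidistant from $s$ and $t$. This is
impossible for $s$, for $t$, and for a vertex of $P$. The unit directions of
arrival are the gradients of the distance functions, and three distinct unit
vectors are affinely independent. So if $b_{st}$ and $b_{su}$ meet, they
\emph{cross}.

\subparagraph{Voronoi diagrams.}
The \emph{cell} of $s\in Q$ is
$V(s,Q)=\{q\in P:\pi(s,q)\le\pi(t,q)\text{ for all }t\in Q\}$. It is a closed
topological disk that contains the geodesic from $s$ to each of its
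points~\cite{Aronov}. The cell boundaries form a plane graph $\VD(Q)$ with
$O(|Q|)$ edges, all of whose vertices have degree three. An edge is either a
piece of a bisector or a \emph{boundary edge}, which is a piece of $\partial P$.
We do not subdivide edges at their bends. If $|Q|=1$, the only edge is
$\partial P$, and it has no endpoints.

Two sites are \emph{neighbors} in $Q$ if their cells meet. By the above, the
cells then share exactly one edge. The neighbor graph is planar, so its degrees
sum to at most $6|Q|$. The cell of a site of degree $d$ has at most $2d+1$
edges. The \emph{implicit} diagram records the graph $\VD(Q)$, the positions of
its vertices, and the site of each cell.

\begin{lemma}[Brewer and Wang~{\cite[Theorem~1]{BW}}]
\label{lem:static}
After $O(m)$ preprocessing of $P$, the implicit Voronoi diagram of any $n$ sites
can be computed in $O(n\beta(n))$ time. In $O(n\log m)$ further time one can
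build a structure that finds a nearest site of a query point in $O(\log(n+m))$
time.
\end{lemma}

We call this a \emph{static structure}. Its size is $O(n\log m)$, by the time
needed to build it from the diagram. We may assume that it breaks ties in favor
of the lexicographically first site, which we call \emph{the} nearest site.
Indeed, tied sites are neighbors, so it suffices to color the neighbor graph
with six colors and to query one structure per color.

\subparagraph{Conflicts.}
A site $y\notin Q$ \emph{conflicts} with a point $z$ if $\pi(y,z)\le\pi(s,z)$
for all $s\in Q$. It conflicts with an edge if it conflicts with one of its
points, endpoints included. The triangle inequality gives the following.

\begin{observation}
\label{obs:propagate}
Let $w\in\Pi(s,z)$. If $\pi(y,w)\le\pi(s,w)$, then $\pi(y,z)\le\pi(s,z)$. The
same holds for strict inequalities.
\end{observation}

\begin{lemma}
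\label{lem:cell}
Let $s\in Q$.
(i) For each $q\in V(s,Q)$ there is an edge $e$ of $V(s,Q)$ such that every site
that conflicts with $q$ conflicts with $e$.
(ii) If $N\subseteq Q$ contains all neighbors of $s$, then $V(s,N+s)=V(s,Q)$.
\end{lemma}

\begin{proof}
(i) Prolong the last segment of $\Pi(s,q)$, in any direction if $q=s$, until it
first meets the boundary of the cell, in a point $w$. Possibly $w=q$. The path
is locally shortest, so it is $\Pi(s,w)$. By Observation~\ref{obs:propagate} any
edge of the cell through $w$ will do.

(ii) Let $q\notin V(s,Q)$, and let $w$ be the last point of $\Pi(s,q)$ in
$V(s,Q)$. Some $t\in Q$ is strictly closer than $s$ to points of $\Pi(s,q)$
arbitrarily near $w$. By continuity $w\in V(t,Q)$, so $t\in N$. By
Observation~\ref{obs:propagate} we have $\pi(t,q)<\pi(s,q)$, so
$q\notin V(s,N+s)$. The other inclusion is clear.
\end{proof}

A site can conflict with a boundary edge without conflicting with any vertex of
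the diagram, as in the example with the spikes. To detect this, let the
\emph{upper} and \emph{lower foot} of $y$ be the first points of $\partial P$
vertically above and below $y$. The \emph{far foot} of $y$ with respect to $s$
is the upper foot if $y$ is at least as high as $s$, and the lower foot
otherwise.

\begin{lemma}
\label{lem:test}
A site $y\notin Q$ conflicts with an edge $e$ of $V(s,Q)$ if and only if it
conflicts with an endpoint of $e$, or $e$ is a boundary edge that contains the
far foot of $y$ with respect to $s$.
\end{lemma}

\begin{proof}
Let $a$ be the far foot. Then $\pi(y,a)$ is the difference in height between $y$
and $a$. The difference between $s$ and $a$ is at least as large, so
$\pi(y,a)\le\pi(s,a)$. Thus the condition is sufficient.

Conversely, suppose that $y$ conflicts with $e$ but with no endpoint of $e$. If
$e$ were part of a bisector $b_{st}$, then $b_{sy}$ would meet $b_{st}$ twice or
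meet it without crossing. So $e$ is a boundary edge. By
Lemma~\ref{lem:bisector}, the set $\{z\in\partial P:\pi(y,z)\le\pi(s,z)\}$ is an
arc. This arc meets $e$ and avoids the endpoints of $e$, so it lies in $e$. It
contains $a$.
\end{proof}

The edges in conflict with a site can be found by a graph search, as for
abstract Voronoi diagrams~\cite{KMM}. We prove the next lemma in
Appendix~\ref{app:conflicts}.

\begin{lemma}
\label{lem:find}
Let $\Delta$ be a constant, and let $1\le|Q|\le n$. After $O(n\beta(n))$
preprocessing time we can, for any site $y\notin Q$ and in $O(\log(n+m))$ time,
either list the edges of $\VD(Q)$ that conflict with $y$ or establish that there
are more than $\Delta$ of them.
\end{lemma}

\section{Peeling a random sample}
\label{sec:peeling}

A \emph{$p$-sample} of a set contains each element independently with
probability $p$. Let $X$ be a set of $n$ sites, let $0<p,\delta<1$, and let
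$T=\lceil\delta n\rceil$. Start with a $p$-sample $Q_0$ of $X$. In step
$t=1,2,\dots$, choose $x_t$ uniformly from $X$, independently of everything
else. If $x_t\in Q_{t-1}$, obtain $Q_t$ from $Q_{t-1}$ by removing $x_t$ and its
neighbors in $Q_{t-1}$. Otherwise let $Q_t=Q_{t-1}$. The \emph{peeled sample} is
$Q=Q_\tau$, where $\tau$ is chosen independently and uniformly from
$\{0,\dots,T-1\}$.

For $g\in Q$ let $d_Q(g)$ be one plus the number of neighbors of $g$ in $Q$. For
$g\notin Q$ let $d_Q(g)=0$.

\begin{lemma}
\label{lem:degree}
Every site $g\in X$ satisfies $\E[d_Q(g)]\le p/\delta$.
\end{lemma}

\begin{proof}
Given $Q_t$, step $t+1$ removes $g$ with probability exactly $d_{Q_t}(g)/n$. The
site $g$ is removed at most once, and only if $g\in Q_0$. Hence
$\sum_{t<T}\E[d_{Q_t}(g)]/n\le p$, and so $\E[d_Q(g)]\le pn/T\le p/\delta$.
\end{proof}

Peeling depends on the geometry of the sample, so one might fear that it spoils
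the usual sampling bounds. It does not.

\begin{lemma}
\label{lem:fresh}
There is a random set $Y\subseteq X$ with $\E|X\setminus Y|\le7\delta n$ such
that, conditioned on $Y$, the set $Q$ is a $p$-sample of $Y$.
\end{lemma}

\begin{proof}
For $x\in X$ and $N\subseteq X\setminus\{x\}$, let $C(x,N)$ be the set of sites
in $X$ that are at least as close as $x$ to some point of $V(x,N+x)$. This set
contains $x$. We claim that for every $Q'\subseteq X$,
\begin{equation}
\label{eq:outcome}
  x\in Q'\text{ and its set of neighbors in }Q'\text{ is }N
  \quad\Longleftrightarrow\quad
  Q'\cap C(x,N)=N+x .
\end{equation}
Either side implies $V(x,Q')=V(x,N+x)$. For the left side this is
Lemma~\ref{lem:cell}(ii). For the right side it holds because the sites of $Q'$
outside $N+x$ are farther than $x$ from every point of $V(x,N+x)$. Once the two
cells are equal, $Q'\cap C(x,N)$ consists precisely of $x$ and its neighbors in
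$Q'$. This proves~\eqref{eq:outcome}.

The \emph{outcome} of step $t$ records $x_t$, whether $x_t\in Q_{t-1}$, and if
so its set of neighbors $N$. Put $C_t=C(x_t,N)$ if $x_t\in Q_{t-1}$, and
$C_t=\{x_t\}$ otherwise. In both cases $Q_t=Q_{t-1}\setminus C_t$. Let
$Y_t=X\setminus(C_1\cup\dots\cup C_t)$. We show by induction that, given the
first $t$ outcomes, $Q_t$ is a $p$-sample of $Y_t$. This is true for $t=0$. Fix
the first $t-1$ outcomes, the site $x_t$, and a possible outcome of step $t$.
This fixes $C_t$. By~\eqref{eq:outcome}, the outcome occurs if and only if
$Q_{t-1}\cap C_t$ has one particular value. That event is independent of
$Q_{t-1}\setminus C_t$, which therefore remains a $p$-sample of
$Y_{t-1}\setminus C_t=Y_t$.

Take $Y=Y_\tau$. Since $\tau$ is independent of the steps, $Q$ is a $p$-sample
of $Y$ given $Y$, and in particular $\E|Q|=p\,\E|Y|$. The expected number of
sites removed in step $t$ is at most $7\,\E|Q_{t-1}|/n\le7p$. As
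$\tau\le\delta n$, we get $\E|Q|\ge pn-7p\delta n$, and thus
$\E|Y|\ge(1-7\delta)n$.
\end{proof}

We can now apply the standard moment bounds~\cite{CF,CS} within $Y$. We include
the short proof. For an edge $e$ of $\VD(Q)$, let $w(e)$ be the number of sites
in $Y\setminus Q$ that conflict with $e$.

\begin{lemma}
\label{lem:moments}
There is an absolute constant $c_0$ with $\E\sum_e w(e)\le c_0n$ and
$\E\sum_e w(e)^2\le c_0n/p$, where $e$ ranges over the edges of $\VD(Q)$.
\end{lemma}

\begin{proof}
Fix $Y$. Consider all pairs $(e,D)$ in which $e$ is an edge of the diagram of a
subset of $Y$, and $D$ is the set of the at most four sites whose cells meet $e$
in that diagram. Let $w$ be the number of sites in $Y\setminus D$ that conflict
with $e$, with respect to $D$. The pair occurs for a subset if and only if the
subset contains $D$ and none of these $w$ sites. So it occurs for $Q$ with
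probability $p^{|D|}(1-p)^w$. Since $1-p\le(1-p/2)\exp(-p/2)$, we have for
$j\in\{1,2\}$ that
\[
  (pw)^j\,p^{|D|}(1-p)^w
  \le 16\,(pw)^j\exp(-pw/2)\cdot(p/2)^{|D|}(1-p/2)^w .
\]
The right side is at most a constant times the probability that the pair occurs
for a $(p/2)$-sample of $Y$. The diagram of such a sample has $O(pn)$ edges in
expectation. Summing over all pairs gives $\E\sum_e(p\,w(e))^j=O(pn)$.
\end{proof}

\section{Guarded covers}
\label{sec:covers}

A \emph{guarded cover} of a set $X$ of sites consists of a set $K\subseteq X$ of
\emph{covered} sites, a family of subsets of $K$ called \emph{groups}, and a set
of \emph{guards} $\Gamma(x)\subseteq X$ for each $x\in K$, with the following
property.
\begin{itemize}
\item[$(\star)$] Let $x\in K$ and $q\in P$ be such that $\pi(x,q)\le\pi(g,q)$
for all $g\in\Gamma(x)$. Then every $y\in K$ with $\pi(y,q)\le\pi(x,q)$ lies in
a common group with $x$.
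\end{itemize}
The cover has \emph{width} at most $c$ if each covered site lies in at most $c$
groups and has at most $c$ guards. The \emph{load} of $g\in X$ is the number of
sites $x\in K$ with $g\in\Gamma(x)$. In this section we only specify random
covers. The time needed to draw them is the subject of
Section~\ref{sec:computing}.

\begin{lemma}
\label{lem:basic}
For each $\eps\in(0,1)$ there is a constant $c\ge1$ such that every set $X$ of
$n$ sites has a random guarded cover with the following properties. It always
has width at most $c$, groups of size at most $c\log^4 n$, and at most $\eps n$
uncovered sites. Every site has expected load at most $c$.
\end{lemma}

\begin{proof}
Let $p=1/\log^4 n$, $\Delta=\lceil24c_0/\eps\rceil$, and
$\delta=\eps/(56(\Delta+1))$. If $n$ is below a constant that depends on $\eps$,
take $K=X$, a single group, and no guards. We may thus assume that $p\le1/8$ and
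$pn+1/p\le\eps n/4$.

Draw a peeled sample $Q$. If it is empty, cover nothing. Otherwise call a site
of $X\setminus Q$ \emph{modest} if it conflicts with at most $\Delta$ edges of
$\VD(Q)$, and call an edge \emph{heavy} if more than $\Delta/p$ modest sites
conflict with it. Let $K$ consist of the modest sites that conflict with no
heavy edge. For each edge, the sites of $K$ that conflict with it form a group.
The guards of $x\in K$ are the sites $g\in Q$ such that $x$ conflicts with an
edge of $V(g,Q)$. The width is at most $2\Delta$, and groups have size at most
$\Delta/p$.

To verify $(\star)$, let $g$ be a neighbor of $x$ in $Q+x$. Then $x$ conflicts
with a point of $V(g,Q)$, so $g\in\Gamma(x)$ by Lemma~\ref{lem:cell}(i). By
Lemma~\ref{lem:cell}(ii), the hypothesis of $(\star)$ therefore gives
$q\in V(x,Q+x)$. So both $x$ and $y$ conflict with $q$, and by
Lemma~\ref{lem:cell}(i) they conflict with a common edge.

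The cell of $g\in Q$ has at most $2d_Q(g)$ edges, and sites outside $Q$ have
load zero. The load of any $g\in X$ is thus at most $2d_Q(g)\Delta/p$. By
Lemma~\ref{lem:degree} its expectation is at most $2\Delta/\delta$.

Next we count the uncovered sites, using the set $Y$ of Lemma~\ref{lem:fresh}
and the bounds of Lemma~\ref{lem:moments}. Each uncovered site is of one of the
following kinds.
\begin{enumerate}
\item Sites in $X\setminus Y$ or in $Q$. Their expected number is at most
$7\delta n+pn$.
\item Sites of $Y$, in the event that $Q=\emptyset$. They contribute
$\E[\,|Y|(1-p)^{|Y|}]\le1/p$.
\item Sites of $Y\setminus Q$ that are not modest. There are at most
$\sum_e w(e)/\Delta$ of them, which is at most $c_0n/\Delta$ in expectation.
\item Sites of $Y\setminus Q$ that conflict with an edge $e$ with
$w(e)>\Delta/(2p)$. There are at most $(2p/\Delta)\sum_e w(e)^2$ of them, which
is at most $2c_0n/\Delta$ in expectation.
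\item Sites of $Y\setminus Q$ that conflict with a heavy edge $e$ with
$w(e)\le\Delta/(2p)$. Such an edge conflicts with more than $w(e)$ modest sites
of $X\setminus Y$, and each of those conflicts with at most $\Delta$ edges. So
there are at most $\Delta|X\setminus Y|$ sites of this kind, which is at most
$7\Delta\delta n$ in expectation.
\end{enumerate}
The sum is at most $7(\Delta+1)\delta n+3c_0n/\Delta+pn+1/p\le\eps n/2$.

Call this experiment a \emph{trial}. It \emph{succeeds} if $|Q_0|\le n/2$ and at
most $\eps n$ sites are uncovered. By Markov's inequality this has probability
at least $1-2p-1/2\ge1/4$. We use the cover of the first successful trial in a
sequence of independent trials. Conditioning on success multiplies each expected
load by at most four.
\end{proof}

We call this the \emph{basic cover} with parameter $\eps$. Our data structure
will rebuild a group whenever it loses a site, so we want smaller groups. A
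second round provides them.

\begin{theorem}
\label{thm:cover}
Every set $X$ of $n$ sites has a random guarded cover that always has width
$O(1)$, groups of size $O(\log n)$, and at most $n/3$ uncovered sites, and in
which every site has expected load $O(1)$.
\end{theorem}

\begin{proof}
Draw a basic cover of $X$ with parameter $\eps_1=1/6$, and let $c_1$ be the
corresponding constant. For each of its groups $G$, draw a basic cover of $G$
with parameter $\eps_2=1/(6c_1)$ and constant $c_2$. Let $K$ consist of the
sites that are covered in the first round and also in the cover of each
first-round group that contains them. The first-round groups have total size at
most $c_1n$, so $|X\setminus K|\le n/6+\eps_2c_1n=n/3$.

The final groups are the second-round groups, intersected with $K$. Their size
is $O((\log\log n)^4)=O(\log n)$. A site of $K$ keeps all its guards from both
rounds. Every site lies in at most $c_1$ first-round groups, so the width and
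the expected loads are at most $c_1+c_1c_2$. Finally, let $x$, $y$, and $q$ be
as in $(\star)$. By $(\star)$ for the first round, $x$ and $y$ share a group
$G$. Both are covered in the cover of $G$, so by $(\star)$ for that cover they
share a second-round group.
\end{proof}

\section{Maintaining the sites in guarded blocks}
\label{sec:dynamic}

In this section $S$ never has more than $n_{\max}$ sites. We assume that, for
some $A\ge1$, the cover of Theorem~\ref{thm:cover} can be drawn in expected time
at most $A|X|\beta(|X|)$ whenever $|X|\le n_{\max}$. None of the implicit
constants below depends on $A$ or $n_{\max}$.

\subparagraph{Blocks.}
To build a \emph{block} on a set $X\subseteq S$, we draw the cover of
Theorem~\ref{thm:cover} with fresh randomness. The covered sites become the
\emph{members} of the block. Members may later leave, but no site joins. The
block stores
\begin{itemize}
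\item a static structure, the \emph{router}, on a set $R\subseteq K$ that
contains all members, initially $R=K$;
\item for each site of $R$, pointers to its groups; and
\item for each of these groups, a static structure on its current members.
\end{itemize}
In addition, every site $g\in S$ has a doubly linked list of its \emph{wards}.
These are the members, of any block, that have $g$ as a guard. Each member
points to its $O(1)$ entries in these lists. Building a block takes
$O(A|X|\beta(n))$ expected time.

When a member leaves, we remove it from the lists of wards and rebuild the
static structures of its groups. This takes $O(\beta(n)\log n)$ time. If fewer
than $|R|/2$ members remain, we also reset $R$ to the set of members, rebuild
the router, and discard the groups without members. The guards do not change.
This adds $O(\beta(n))$ amortized time per departure, and it keeps the size of
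the block at $O(\log m)$ per member.

We maintain the following invariant: \emph{every site of $S$ is a member of
exactly one block, and all members and all their guards belong to $S$.}

\subparagraph{Queries.}
In each block we ask the router for the site $y\in R$ nearest to $q$, and then
we query the structures of the groups of $y$. We return the nearest of the sites
found in the groups, over all blocks.

\begin{lemma}
\label{lem:query}
The query returns the nearest site of $q$ in $S$, and it takes $O(\log(n+m))$
time per block.
\end{lemma}

\begin{proof}
All sites found in the groups belong to $S$. Let $x$ be the nearest site, and
consider its block. The guards of $x$ are in $S$, so none of them is closer to
$q$ than $x$. Since $x\in R$, we have $\pi(y,q)\le\pi(x,q)$. By $(\star)$ some
group of $y$ contains $x$, and its structure returns $x$. Note that $y$ need not
be in $S$. We make $O(1)$ static queries per block.
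\end{proof}

\subparagraph{Updates.}
We use a variant of the logarithmic method~\cite{BS} in which rebuilding is
governed by the number of updates, and not by the sizes of the blocks. This
ensures that the time at which a block is replaced does not depend on its random
choices.

The updates are divided into \emph{phases}. A phase that starts with $n_0$ sites
consists of the updates $t=1,\dots,\lfloor n_0/2\rfloor+1$, so
$n+1=\Theta(n_0+1)$ throughout. Let $L$ be the least integer with
$2^L>2n_0+1$. There are \emph{slots} $-L,\dots,L$, each holding at most one
block. For $t\ge1$ let $\nu(t)<L$ be the exponent of the largest power of two
that divides $t$, and let $\nu(0)=L$.

To \emph{place} a set $W$ from slot $i\ge0$, we build a block on $W$ in slot
$i$, a block on its uncovered sites in slot $i-1$, and so on. The sets shrink by
a factor of at least three and $|W|<2^L$, so the slots suffice. At the start of
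the phase, time $0$, we discard all blocks and place $W_0=S$ from slot $L$.
Update $t$ has two steps.
\begin{enumerate}
\item If the update inserts a site, that site is \emph{pending}. If it deletes a
site $g$, then $g$ leaves its block, and all wards of $g$ leave their blocks and
become pending. Let $a_t$ be the number of pending sites.
\item Let $W_t$ consist of the pending sites and the members of the blocks in
the slots up to $\nu(t)$. Discard these blocks, with their entries in the lists
of wards, and place $W_t$ from slot $\nu(t)$.
\end{enumerate}
This restores the invariant. A site that merely changes blocks is still in $S$,
so its own wards are not affected.

\begin{lemma}
\label{lem:pending}
If update $t$ is a deletion, then $\E[a_t]=O(L)$.
\end{lemma}

\begin{proof}
Let $g$ be the deleted site, and fix a slot $i$. Its block, if there is one, was
built at the last time $u<t$ with $\nu(u)\ge i$. Neither $g$ nor $u$ is random.
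Condition on everything that happened before slot $i$ was filled at time $u$.
This fixes the set $X$ on which the block is built. If $g\notin X$, then $g$ has
no wards in the block. Otherwise its number of wards there is at most its load,
which has expectation $O(1)$ by Theorem~\ref{thm:cover}. Now sum over the $2L+1$
slots.
\end{proof}

\begin{lemma}
\label{lem:rebuild}
Over any initial part of a phase,
$\sum_{t\ge1}|W_t|\le n_0+2L\sum_{t\ge1}a_t$.
\end{lemma}

\begin{proof}
For $t\ge1$ let $t'=t-2^{\nu(t)}$. Then $\nu(t')>\nu(t)$, and $\nu(u)<\nu(t)$
for $t'<u<t$. So every site of $W_t$ either was pending at a time in $(t',t]$,
or was put in a slot up to $\nu(t)$ at time $t'$. Hence
\[
  |W_t|\le\sum_{t'<u\le t}a_u+3^{\nu(t)-\nu(t')}\,|W_{t'}| .
\]
We sum this over $t$. For each of the $L$ possible values of $\nu(t)$ the
intervals $(t',t]$ are disjoint, so each $a_u$ is counted at most $L$ times. A
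fixed $t'$ arises at most once for each value $\nu(t)<\nu(t')$, so the
coefficients of $|W_{t'}|$ add up to at most $\sum_{j\ge1}3^{-j}=1/2$. Thus
$\sum_{t\ge1}|W_t|\le L\sum_t a_t+\frac12\bigl(n_0+\sum_{t\ge1}|W_t|\bigr)$.
\end{proof}

\begin{lemma}
\label{lem:dynamic}
Under the assumption of this section, the structure has size $O(n\log m)$, apart
from the preprocessed polygon, and query time $O(\log n\log(n+m))$. The
amortized expected time is $O(A\beta(n)\log n)$ per insertion and
$O(A\beta(n)\log^2 n)$ per deletion.
\end{lemma}

\begin{proof}
There are $O(\log n)$ blocks with $n$ members in total, which gives the first
two bounds. The first step of update $t$ costs $O((1+a_t)\beta(n)\log n)$
amortized time. Given $W_t$, the second step costs $O(L+A|W_t|\beta(n))$ in
expectation; discarding a block is charged to its construction. By
Lemma~\ref{lem:rebuild}, the expected cost of any initial part of a phase,
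including time $0$, is
\[
  O\Bigl(A\beta(n)\Bigl(n_0+L\sum_t(1+\E[a_t])\Bigr)\Bigr).
\]
We charge the term $n_0$ to the $\Omega(n_0)$ updates of the preceding phase.
For an insertion $a_t=1$, and for a deletion $\E[a_t]=O(L)$ by
Lemma~\ref{lem:pending}.
\end{proof}

\section{Computing a guarded cover}
\label{sec:computing}

The only hard part of drawing a cover is the peeling. Maintaining $\VD(Q_t)$
would be too slow: in the example with the spikes, every removal changes the
whole diagram. Instead we compute just the cell of $x_t$, by refining it along
nested random samples. Such nested samples are a standard
device~\cite{Chan00,Mulmuley}.

\begin{lemma}
\label{lem:simulate}
Suppose that there is a dynamic nearest neighbor structure for up to $n/2$ sites
in which every operation takes amortized expected time at most $U$, where
$U\ge\beta(n)$. Given $Q_0\subseteq X$ with $|Q_0|\le n/2$, the peeled sample
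can be computed in $O(n+U|Q_0|\log n)$ expected time.
\end{lemma}

\begin{proof}
Let $J=\lceil\log n\rceil$. Give each site $s\in Q_0$ an independent \emph{rank}
$r(s)\in\{0,\dots,J\}$ with $\Pr[r(s)\ge j]=2^{-j}$ for $j\le J$. Let $Z_j$ be
the set of remaining sites of rank at least $j$, so $Z_{J+1}=\emptyset$. We keep
each $Z_j$ in its own dynamic structure and in two balanced search trees. The
first tree orders the sites by the position of their upper feet along
$\partial P$, and stores the highest site of every subtree. The second does the
same with lower feet and lowest sites. By an \emph{operation} we mean a query or
an update in one of these structures. It costs $O(U)$.

A step with $x_t\notin Q_{t-1}$ takes constant time. Otherwise let $x=x_t$, and
remove $x$ from all sets $Z_j$. Starting from $V_{J+1}=P$, we compute the cells
$V_j=V(x,Z_j+x)$ for $j=J,\dots,0$. Given $V_{j+1}$, we first find the set
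$F_j(x)$ of those sites in $Z_j$ that are at least as close as $x$ to some point
of $V_{j+1}$.
\begin{itemize}
\item For each vertex $v$ of $V_{j+1}$: while the nearest site of $v$ in $Z_j$
is at least as close to $v$ as $x$, report it and remove it from $Z_j$.
\item For each boundary edge $e$ of $V_{j+1}$: while the highest site of $Z_j$
with its upper foot on $e$ is at least as high as $x$, report it and remove it
from $Z_j$. Treat the lower feet symmetrically.
\end{itemize}
Afterwards we put the reported sites back. Exactly the sites of $F_j(x)$ are
reported. For sites outside $Z_{j+1}$ this follows from
Lemmas~\ref{lem:cell}(i) and~\ref{lem:test}. A site of $Z_{j+1}$ lies in
$F_j(x)$ only if it is a neighbor of $x$ in $Z_{j+1}+x$, and then it ties with
$x$ at a vertex.

Since $V_j\subseteq V_{j+1}$, the set $F_j(x)$ contains all neighbors of $x$ in
$Z_j+x$. By Lemma~\ref{lem:cell}(ii) we can read off $V_j$ from
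$\VD(F_j(x)+x)$, which we compute by Lemma~\ref{lem:static}. The work for index
$j$ thus amounts to $O(1+|F_{j+1}(x)|+|F_j(x)|)$ operations, where
$F_{J+1}(x)=\emptyset$. Finally, $V_0$ gives the neighbors of $x$ in $Q_{t-1}$,
and we remove them for good.

To bound the number of operations, fix $Q'=Q_{t-1}$. The peeling process does
not depend on the ranks, so this leaves their distribution unchanged. Let $j<J$,
and let $H$ be the set of sites in $Q'$ of rank at least $j+1$. For distinct
$x,y\in Q'$ we have $y\in F_j(x)$ if and only if $r(y)\ge j$ and the sites $x$
and $y$ are neighbors in $H\cup\{x,y\}$. (If $y$ is at least as close as $x$ to
$z\in V_{j+1}$, then the two tie at some point of
$\Pi(x,z)\subseteq V_{j+1}$.) The second condition is independent of $r(x)$ and
$r(y)$. Therefore
\[
  \Pr[y\in F_j(x)]
  =2^{-j}\cdot4^{j+1}\cdot\Pr[\,x,y\in H\text{ and they are neighbors in }H\,].
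\]
Summing over all ordered pairs gives
\[
  \sum_{x\in Q'}\E|F_j(x)|\le2^{j+2}\cdot6\,\E|H|=12\,|Q'| .
\]
The bound $12|Q'|$ also holds for $j=J$, because $\E|Z_J|\le1$. As $x_t$ is
uniform in $X$, a step takes $O(J|Q_0|/n)$ operations in expectation, and there
are at most $n$ steps. The initial insertions and the permanent removals add
$O(J|Q_0|)$ operations.

Answers to queries are uniquely determined. So the sequence of operations on
each dynamic structure is a function of $Q_0$, $\tau$, the sites $x_t$, and the
ranks, and it is independent of the random choices inside that structure. Hence
the bound $U$ applies to it.
\end{proof}

\begin{theorem}
\label{thm:compute}
The cover of Theorem~\ref{thm:cover} can be drawn in $O(n\beta(n))$ expected
time.
\end{theorem}

\begin{proof}
We show that there is a constant $B\ge1$, independent of $m$, such that a basic
cover of $n$ sites with parameter $\eps_1$ or $\eps_2$ can be drawn in expected
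time at most $Bn\beta(n)$. If this holds up to some size, then up to that size
the cover of Theorem~\ref{thm:cover} can be drawn in $O(Bn\beta(n))$ expected
time, since the first-round groups have total size $O(n)$. The distributions of
the covers were fixed in Section~\ref{sec:covers}, so their constants do not
depend on $B$.

We use induction on $n$. A trial with $|Q_0|>n/2$ is abandoned at once. For the
other trials, the induction hypothesis lets us apply Lemma~\ref{lem:dynamic}
with $n_{\max}=n/2$ and $A=O(B)$. This gives a structure as required in
Lemma~\ref{lem:simulate}, with $U=O(B\beta(n)\log^2 n)$. Since
$\E|Q_0|=n/\log^4 n$, peeling takes $O(n+Bn\beta(n)/\log n)$ expected time.
Lemma~\ref{lem:find} then yields the modest sites and their conflicts in
$O(n\beta(n))$ time, and the rest of the trial takes $O(n)$ time. Trials are
independent and succeed with probability at least $1/4$, so the total expected
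time is at most four times that of one trial. It is therefore at most
\[
  c'\Bigl(1+\frac{B}{\log n}\Bigr)\,n\beta(n)
\]
for a constant $c'$ that does not depend on $B$. If $B\ge2c'$ and
$\log n\ge2c'$, this is at most $Bn\beta(n)$.

If $\log n<2c'$, then $n$ is bounded by a constant that does not depend on $B$.
In this case we peel by recomputing the diagram after every step, and the cover
is drawn in $O(n^2\beta(n))=O(n\beta(n))$ expected time. We choose $B\ge2c'$
large enough for these base cases.
\end{proof}

\section{Putting everything together}
\label{sec:together}

Theorem~\ref{thm:compute} supplies the assumption made in
Section~\ref{sec:dynamic}, with an absolute constant $A$ and for sets of every
size.

\begin{mainagain}
A simple polygon $P$ with $m$ vertices can be preprocessed in $O(m)$ time so
that an initially empty set of sites in $P$ can be maintained with the following
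bounds, where $n$ is the current number of sites. The structure has size
$O(n\log m+m)$ and answers geodesic nearest neighbor queries in
$O(\log n\log(n+m))$ worst-case time. The amortized expected time is
$O(\log^2 n+\log n\log^2 m)$ per insertion and $O(\log^3 n+\log^2 n\log^2 m)$
per deletion.
\end{mainagain}

\begin{proof}
Preprocess $P$ for shortest paths, for ray shooting, and for
Lemma~\ref{lem:static}. This takes $O(m)$ time and space, and the result is
shared by all structures, including the temporary ones of
Section~\ref{sec:computing}. Now apply Lemma~\ref{lem:dynamic} with $A=O(1)$ and
$\beta(n)=\log n+\log^2 m$.
\end{proof}

The factor $\log m$ in the size and the term $\log^2 m$ in the update times come
only from Lemma~\ref{lem:static}. Taking $P$ to be a triangle gives the
following.

\begin{corollary}
\label{cor:euclid}
Suppose that all sites and query points lie inside a triangle that is known in
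advance, with the sites in general position. Then Euclidean nearest neighbor
queries can be answered in $O(\log^2 n)$ worst-case time by a structure of size
$O(n)$, with amortized expected time $O(\log^2 n)$ per insertion and
$O(\log^3 n)$ per deletion.
\end{corollary}

\appendix

\section{Finding the edges in conflict with a site}
\label{app:conflicts}

We prove Lemma~\ref{lem:find}. The case $|Q|=1$ is trivial, so let $|Q|\ge2$ and
$y\notin Q$.

\begin{lemma}
\label{lem:connected}
The edges of $\VD(Q)$ that conflict with $y$ form a connected subgraph.
\end{lemma}

\begin{proof}
The points in conflict with $y$ form the connected closed set $W=V(y,Q+y)$. Fix
$g\in Q$. For every other $t\in Q$, the bisector $b_{gt}$ meets $b_{gy}$ at most
once, and crosses it there. So $b_{gy}\cap V(g,Q)$ is empty or a single arc, and
only the ends of this arc can lie on $\partial V(g,Q)$. The function
$\pi(y,\cdot)-\pi(g,\cdot)$ thus has at most two zeros on the closed curve
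$\partial V(g,Q)$. By general position no zero is a vertex of $\VD(Q)$. Each
zero is therefore a crossing of two bisectors, or an endpoint of $b_{gy}$ inside
a boundary edge, and the function changes sign there. It follows that
$W\cap\partial V(g,Q)$ is connected. By Lemma~\ref{lem:cell}(i) it is nonempty
whenever $W$ meets $V(g,Q)$.

The nonempty sets $W\cap V(g,Q)$ are closed and cover $W$, so their intersection
graph is connected. Two of them can meet only on the boundaries of their cells.
Hence the union of the sets $W\cap\partial V(g,Q)$ is connected. This union is
the part of $\VD(Q)$ in conflict with $y$.
\end{proof}

\subparagraph{Finding a first edge.}
Let $g\in Q$ and $w\in V(g,Q)\setminus\{g\}$. If $w\in\partial P$, put
$z_g(w)=w$. Otherwise let $z_g(w)$ be the first point of $\partial P$ on the
prolongation of the last segment of $\Pi(g,w)$ beyond $w$. This point can be
computed in $O(\log m)$ time.

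For $w\in\partial V(g,Q)$, the segment from $w$ to $z_g(w)$ meets the cell only
in $w$. This is clear if $w\in\partial P$. Otherwise $w$ lies on a bisector
$b_{gt}$. Since $\Pi(t,w)$ arrives from a different direction than $\Pi(g,w)$,
all later points of the segment are strictly closer to $t$. Thus, for every
point $u$ of the segment, $w$ is the last point of $\Pi(g,u)$ in the cell. In
particular, the segments of different points $w$ are disjoint. They join
$\partial V(g,Q)$ to $\partial P$ without entering the cell, so $z_g$ is
injective on $\partial V(g,Q)$ and preserves the counterclockwise order.

As preprocessing we build $\VD(Q)$ and its static structure. For every $g\in Q$
we also store, in order, the points $z_g(v)$ for the vertices $v$ of its cell.
This takes $O(n\beta(n))$ time.

Given $y$, we find its nearest site $g\in Q$ and compute $z_g(y)$. Let $w$ be
the first point of $\partial V(g,Q)$ on the segment from $y$ to $z_g(y)$. Then
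$z_g(w)=z_g(y)$, and $y$ conflicts with $w$ by
Observation~\ref{obs:propagate}. A binary search for $z_g(y)$ among the stored
points therefore gives an edge that contains $w$, without computing $w$ itself.
This takes $O(\log(n+m))$ time in all.

\subparagraph{Finding the other edges.}
From this edge we search the subgraph of Lemma~\ref{lem:connected}. We stop when
it is exhausted or when we have seen $\Delta+1$ conflicting edges. Each edge is
adjacent to at most four others, and by Lemma~\ref{lem:test} we can test an edge
in $O(\log m)$ time. The search thus takes $O(\Delta\log m)$ time, which proves
Lemma~\ref{lem:find}.

\end{document}
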